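\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{fullpage}

\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{Geometric realization of simplicial groups that are not well pointed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The homotopy type of the geometric realization of a simplicial topological group is usually determined under the assumption that the group is well pointed. This excludes groups such as the $p$-adic integers, the solenoids and the infinite torus. We remove the assumption for all simplicial second countable locally compact groups: the fat and the ordinary realization are weakly equivalent. We prove the same for simplicial homogeneous spaces of Polish pro-Lie groups. This determines the weak homotopy type of the bar construction $B|G|$ for a simplicial Polish pro-Lie group $G$, and gives a Dold--Thom--McCord theorem with locally compact coefficients. The comparison fails for general Polish groups. The classical method of proof fails already for compact groups, since the realization of a surjective homomorphism need not be a Serre fibration.
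\end{abstract}

\tableofcontents

\section{Introduction}

A simplicial space $X$ has two geometric realizations. The fat realization $\|X\|$, formed from the face maps alone, takes levelwise weak equivalences to weak equivalences. The ordinary realization $|X|$ preserves products, and so takes simplicial groups to groups. To use both properties at once one needs the projection
\[
\|X\|\to |X|
\]
to be a weak equivalence. Segal \cite{Segal} proved this when $X$ is \emph{good}, meaning that its degeneracy maps are closed cofibrations. It is well known that compactness is no substitute for goodness. Let $C$ be a convergent sequence based at its limit, and let $X=C\wedge S^1_\bullet$. Then $\pi_1\|X\|$ is countable, while $|X|$ is the Hawaiian earring.

A simplicial group $G$ is good if each $G_n$ is well pointed, that is, if the inclusion of the identity is a closed cofibration. This holds for Lie groups. It fails for every infinite profinite group, for $p$-adic and adelic groups, and for solenoids. We consider the problem of determining the weak homotopy type of $|G|$ when $G$ is built from groups of this kind.

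By a \emph{Polish pro-Lie group} we mean the inverse limit of a sequence of surjective homomorphisms of second countable Lie groups. Our main result is the following.

\begin{theorem}\label{main}
The projection $\|X\|\to|X|$ is a weak homotopy equivalence in each of the following cases.
\begin{enumerate}
\item $X$ is a simplicial Polish group, each level of which has an open pro-Lie subgroup. This includes every simplicial second countable locally compact group.
\item $X=G/L$, where $G$ is a simplicial Polish pro-Lie group and $L$ is a closed simplicial subgroup.
\end{enumerate}
\end{theorem}

Here are some consequences. We write $B$ for the bar construction of Milgram and Steenrod \cite{Milgram,Steenrod}, that is, the ordinary realization of the nerve. We write $G^\delta$ for $G$ with the discrete topology.

\begin{corollary}\label{cor}
\begin{enumerate}
\item A levelwise weak equivalence $G\to H$ of simplicial second countable locally compact groups induces a weak equivalence $|G|\to|H|$. If each $G_n$ is totally disconnected, then $|G^\delta|\to|G|$ is a weak equivalence.
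\item If $G$ is a simplicial Polish pro-Lie group, for example a simplicial compact metrizable group, then the canonical map $|G|\to\Omega B|G|$ is a weak equivalence.
\item Let $A$ be a second countable locally compact abelian group, and let $K$ be a pointed simplicial set that is finite in each degree. Then the simplicial group $A[K]$ of reduced chains with coefficients in $A$ satisfies
\[
\pi_d|A[K]|\cong\bigoplus_{i+j=d}\widetilde H_i(K;\pi_jA).
\]
\end{enumerate}
\end{corollary}

For instance, the iterated bar construction $B^n\Z_p$ of the $p$-adic integers, formed with their compact topology, has the weak homotopy type of $K(\Z_p,n)$ for every $n$.

We now compare this with earlier work. The standard results on realizations and bar constructions \cite{May,McCord,Segal,Steenrod} are proved under cofibration hypotheses. Roberts and Stevenson \cite{RS} show that a simplicial principal bundle over a proper base realizes to a principal bundle. Stevenson \cite{Stevenson} applies this to the d\'ecalage, or simplicial path group, of a well pointed simplicial group, and so compares the group with its realization. If realization took surjections of simplicial compact groups to fibrations, then path groups would give an inductive proof of Theorem~\ref{main}(1) for such groups. Proposition~\ref{notfibration} shows that it does not.

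We use path groups only over the Lie quotients of $G$, where they do give bundles. Suppose that a sphere in $|G|$ is compatibly null-homotopic in all these quotients. We push it successively into their kernels, which shrink to the identity. For the resulting infinite homotopy to be continuous, it has to remain in one skeleton of $|G|$. The main point is therefore a bound on skeleta that does not depend on the Lie quotient (Proposition~\ref{bounded}). The idea of obtaining such a bound by compression in the fibre goes back to the bounded lifting lemma of Calder and Siegel \cite{CS}.

The theorem has limits. It is false for general Polish groups (Proposition~\ref{polish}). We do not treat non-metrizable compact groups, and we prove Corollary~\ref{cor}(2) only for pro-Lie groups.

Section~\ref{background} collects standard facts about realizations. Section~\ref{lifting} proves the lifting results, and Section~\ref{proof} proves Theorem~\ref{main} and Corollary~\ref{cor}. The two counterexamples are in Section~\ref{examples}.

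\section{Background}\label{background}

\subsection{Skeleta}

We work with compactly generated weak Hausdorff spaces. For a simplicial space $X$, let $F_nX\subset|X|$ be the image of $X_n\times\Delta^n$. We write $[x,t]$ for the image of $(x,t)$. The following facts need no cofibration hypothesis; see \cite[\S11]{May} and \cite[Appendix A]{Schwede}.

Realization preserves finite limits. The subspaces $F_nX$ are closed, and each compact subset of $|X|$ lies in one of them. The map $X_n\times\Delta^n\to F_nX$ is a quotient map. The preimage of $F_{n-1}X$ under it is
\begin{equation}\label{An}
A_n=(sX_{n-1}\times\Delta^n)\cup(X_n\times\partial\Delta^n),
\end{equation}
where $sX_{n-1}$ is the space of degenerate simplices. The complement of $A_n$ maps homeomorphically onto $F_nX\setminus F_{n-1}X$. If $Z\subset X$ is a closed simplicial subspace, then $|Z|$ is closed in $|X|$ and $F_nZ=|Z|\cap F_nX$.

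If a simplicial group $G$ acts on $X$, then $|G|$ acts on $|X|$. Since $\Delta[m]\times\Delta[n]$ has dimension $m+n$, we have
\begin{equation}\label{mult}
F_mG\cdot F_nX\subset F_{m+n}X,\qquad (F_mG)^{-1}=F_mG.
\end{equation}

\subsection{Good simplicial spaces}

If $X$ is good, then $\|X\|\to|X|$ is a homotopy equivalence and $A_n\subset X_n\times\Delta^n$ is a closed cofibration \cite[Appendix A]{Segal}, \cite{RS}. This pair is the product of an NDR pair with $(\Delta^n,\partial\Delta^n)$, so it is $(n-1)$-connected. Consequently
\begin{equation}\label{conn}
(|X|,F_mX)\text{ is $m$-connected for all $m$, when $X$ is good.}
\end{equation}
Simplicial metrizable manifolds are good, because closed inclusions of ANRs are cofibrations. Levelwise well pointed simplicial groups are good \cite{RS}. A metrizable group is well pointed as soon as some neighbourhood of $1$ contracts to $1$ inside the group, keeping $1$ fixed.

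\subsection{The singular model}

Let $D(X)$ be the diagonal of the bisimplicial set $\Sing X$. Evaluation gives a natural map
\[
\varepsilon_X\colon|D(X)|\to|X|.
\]
It is the realization of a levelwise weak equivalence from the good simplicial space $[n]\mapsto|\Sing X_n|$ to $X$. Fat realization preserves levelwise weak equivalences \cite[Theorem 2.2]{ERW}. Hence \emph{$\|X\|\to|X|$ is a weak equivalence if and only if $\varepsilon_X$ is one.} The functor $D$ preserves limits.

\section{Lifting with bounds}\label{lifting}

\subsection{A path group}

\begin{definition}
A closed subgroup $M$ of a metrizable group $\Gamma$ is of \emph{manifold type} if $\Gamma/M$ is a second countable manifold and $\Gamma\to\Gamma/M$ has local sections. A simplicial subgroup is of manifold type if it is so in each degree.
\end{definition}

In this section $G$ is a simplicial metrizable group, $M\subset G$ is of manifold type, and $Y=G/M$.

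Let $T_n$ be the group of all paths $\omega\colon[0,1]\to G_n$, topologized by the embedding
\[
T_n\to G_n^\delta\times G_n^{[0,1]},\qquad \omega\mapsto(\omega(0),\omega).
\]
Then $T$ is a simplicial metrizable group, and $e(\omega)=\omega(1)$ defines a surjective homomorphism $e\colon T\to G$. Let $S=e^{-1}(M)$. The group $T$ acts on $Y$ through $e$, and $S$ is the stabilizer of the base point.

\begin{lemma}\label{path}
The orbit maps $T_n\to Y_n$ have local sections, and $S$ is good.
\end{lemma}

\begin{proof}
Choose a Euclidean neighbourhood $O$ of the base point of $Y_n$, with the base point at the origin, and a section $\sigma\colon O\to G_n$ with $\sigma(0)=1$. Sending $y$ to the path $t\mapsto\sigma(ty)$ gives a section $O\to T_n$. Its translates are local sections around all points.

This section identifies the preimage of $O$ in $T_n$ with $O\times S_n$, so $S_n$ is a neighbourhood retract of $T_n$. The paths starting at $1$ form an open subgroup of $T_n$, which contracts to $1$ by shortening paths. A small enough neighbourhood of $1$ in $S_n$ stays in the domain of the retraction during this contraction. It therefore contracts to $1$ in $S_n$, keeping $1$ fixed. Thus $S_n$ is well pointed.
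\end{proof}

The group $M$ need not be good, and this is the reason for passing to $T$ and $S$. Let
\[
q\colon|T|\to|Y|
\]
be the orbit map. Since $T\times_YT\cong T\times S$, two points $u,v\in|T|$ have the same image under $q$ exactly when $u^{-1}v\in|S|$.

\subsection{Local lifts}

\begin{lemma}\label{local}
Let $P$ be a compact metrizable space of dimension at most $d$, and let $f\colon P\to F_nY$ be a map. Then every point of $P$ has a neighbourhood on which $f$ lifts through $q$ to a map into $F_sT$, where
\[
s=s(n,d)=n(n+1)(d+1).
\]
\end{lemma}

\begin{proof}
We use induction on $n$. The case $n=0$ is Lemma~\ref{path}. Let $n\ge1$ and $Z=f^{-1}(F_{n-1}Y)$. On $P\setminus Z$ we can write $f=[z]$ for a unique map
\[
z\colon P\setminus Z\to(Y_n\times\Delta^n)\setminus A_n,
\]
where $A_n$ is as in \eqref{An}. Local sections of $T_n\to Y_n$ give lifts into $F_nT$ near the points of $P\setminus Z$. It remains to treat the points of $Z$. For this we may replace $P$ by any closed neighbourhood of $Z$.

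The image of $z$ has compact closure $C$. Otherwise it contains an infinite closed discrete subset of $Y_n\times\Delta^n$. Every subset of this set is closed and is saturated for the quotient map to $F_nY$. Its image would then be an infinite closed discrete subset of the compact set $f(P)$. We obtain the following principle.
\begin{itemize}
\item[$(*)$] If $p_i\in P\setminus Z$ converges to $p\in Z$, then a subsequence of $z(p_i)$ converges to a point $a\in C\cap A_n$ with $[a]=f(p)$.
\end{itemize}

Since $Y$ is good, there is a homotopy $h_\lambda$ of $Y_n\times\Delta^n$, stationary on $A_n$, such that $h_1$ is the identity and $h_0$ maps a neighbourhood of $A_n$ into $A_n$. Put $z_\lambda=h_\lambda z$. Along the subsequence in $(*)$, the points $z_\lambda(p_i)$ converge to $a$ uniformly in $\lambda$. After shrinking $P$ we may thus assume that $z_0$ takes values in $A_n$. Define $f'\colon P\to F_{n-1}Y$ to be $f$ on $Z$ and $[z_0]$ elsewhere. By $(*)$ it is continuous.

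Choose finitely many compact subsets $C_\alpha$ of $Y_n\times\Delta^n$ whose interiors cover $C$, and over which $T_n\times\Delta^n\to Y_n\times\Delta^n$ has sections. These sections give maps
\[
\sigma_\alpha\colon C_\alpha\to F_nT,\qquad q\sigma_\alpha(a)=[a].
\]
Using $(*)$ and shrinking $P$ once more, we may assume that the open sets
\[
V_\alpha=\{p\in P\setminus Z:\ z_\lambda(p)\in\operatorname{int}C_\alpha\text{ for all }\lambda\}
\]
cover $P\setminus Z$. This space has dimension at most $d$. By Ostrand's theorem \cite{Ostrand}, the cover has an open refinement that is a union of $d+1$ disjoint families. So there are open sets $U_0,\dots,U_d$ covering $P\setminus Z$, and locally constant functions $\alpha_j$ on $U_j$, such that $p\in V_{\alpha_j(p)}$ for all $p\in U_j$.

Let $\rho_0,\dots,\rho_d$ be a partition of unity on $P\setminus Z$ with supports in $U_0,\dots,U_d$. Put $\lambda_j=\rho_0+\dots+\rho_{j-1}$, so that $\lambda_0=0$ and $\lambda_{d+1}=1$. Define $c_j\colon P\to F_{2n}T$ by
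\[
c_j(p)=\sigma_{\alpha_j(p)}\bigl(z_{\lambda_{j+1}(p)}(p)\bigr)\cdot
\sigma_{\alpha_j(p)}\bigl(z_{\lambda_j(p)}(p)\bigr)^{-1}\qquad(p\in U_j),
\]
and by $c_j(p)=1$ elsewhere. It is continuous on $P\setminus Z$, since it equals $1$ off the support of $\rho_j$. Suppose that $p_i\in U_j$ converges to a point of $Z$. Pass to a subsequence as in $(*)$ on which $\alpha_j(p_i)$ is a constant $\alpha$. Then $c_j(p_i)$ converges to $\sigma_\alpha(a)\sigma_\alpha(a)^{-1}=1$. Hence $c_j$ is continuous on $P$.

By construction $c_j\cdot[z_{\lambda_j}]=[z_{\lambda_{j+1}}]$ on $P\setminus Z$. Thus $c_d\cdots c_0\cdot f'=f$ on all of $P$. By induction, $f'$ has local lifts $u'$ into $F_{s(n-1,d)}T$. Then $c_d\cdots c_0u'$ is a local lift of $f$. By \eqref{mult} it lies in the skeleton of index $2n(d+1)+s(n-1,d)=s(n,d)$.
\end{proof}

\subsection{Global lifts}

\begin{proposition}\label{bounded}
The map $q$ is a Serre fibration. Moreover, let $u\colon(I^d,\partial I^d)\to(|T|,1)$ be such that $qu$ takes values in $F_nY$. Then $u$ is homotopic rel $\partial I^d$, through lifts of $qu$, to a map into $F_NT$, where
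\[
N=N(n,d)=d+2(d+1)s(n,d).
\]
In particular $N$ does not depend on $G$ or $M$.
\end{proposition}

\begin{proof}
By Lemma~\ref{local}, the pullback of $q$ to a finite polyhedron is a locally trivial principal $|S|$-bundle. So $q$ is a Serre fibration.

Write $s=s(n,d)$. Triangulate $I^d$ so finely that $qu$ has a lift into $F_sT$ on each closed simplex. Suppose that $u$ maps the $(j-1)$-skeleton of $I^d$ into $F_mT$, where $m\ge d$. For $j=0$ this holds with $m=d$.

Consider a $j$-simplex not contained in $\partial I^d$, and let $\sigma$ be the chosen lift on it. The map $\sigma^{-1}u$ sends this simplex into $|S|$, and sends its boundary into $F_{m+s}S$. By Lemma~\ref{path} and \eqref{conn}, it can be deformed rel boundary into $F_{m+s}S$. Multiplying by $\sigma$, we obtain a deformation of $u$ on this simplex, rel boundary and through lifts of $qu$, into $F_{m+2s}T$.

Do this on all such simplices. Since $q$ is a Serre fibration, the deformation extends to $I^d$ through lifts of $qu$, and can be kept stationary on $\partial I^d$. After the steps $j=0,\dots,d$ we reach the stated bound.
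\end{proof}

\section{Proof of the main result}\label{proof}

\subsection{Towers of homogeneous spaces}

\begin{theorem}\label{tower}
Let $G$ be a simplicial metrizable group, and let $G=L^0\supset L^1\supset\cdots$ be simplicial subgroups of manifold type. Put $L=\bigcap_kL^k$, $X=G/L$ and $Y^k=G/L^k$. Suppose that $X_n\to\varprojlim_kY^k_n$ is a homeomorphism for every $n$. Then $\varepsilon_X$ is a weak equivalence.
\end{theorem}

We apply Section~\ref{lifting} to each $L^k$. This gives one group $T$, a decreasing sequence of good subgroups $S^k=e^{-1}(L^k)$, and surjective Serre fibrations $q_k\colon|T|\to|Y^k|$. A map from a cube to $|Y^{k+1}|$ lifts to $|T|$, where homotopies can then be lifted along $q_k$. So the maps $|Y^{k+1}|\to|Y^k|$ are Serre fibrations. Consider the maps
\[
|D(X)|\xrightarrow{\ \varepsilon_X\ }|X|\xrightarrow{\ \iota\ }W=\varprojlim_k|Y^k|.
\]

\begin{lemma}\label{composite}
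The composite $\iota\varepsilon_X$ is a weak equivalence.
\end{lemma}

\begin{proof}
Each $G_n\to Y^k_n$ is a bundle, so $D(Y^k)$ is the quotient of the simplicial group $D(G)$ by its subgroup $D(L^k)$. Thus $D(G)\to D(Y^k)$ is a surjective Kan fibration \cite[Chapter V]{GJ}. As above, it follows that the maps $D(Y^{k+1})\to D(Y^k)$ are Kan fibrations.

Since $Y^k$ is good, $D(Y^k)\to\Sing|Y^k|$ is a weak equivalence. We therefore have a levelwise weak equivalence of towers of Kan fibrations between Kan complexes. Its limit $D(X)\to\Sing W$ is a weak equivalence, and is adjoint to $\iota\varepsilon_X$.
\end{proof}

\begin{lemma}\label{injective}
The map $\iota$ is injective on path components, and on all homotopy groups at all base points.
\end{lemma}

\begin{proof}
The group $|G|$ acts transitively on $|X|$, and $\iota$ is equivariant. It is therefore enough to take $d\ge0$ and a map $f\colon(I^d,\partial I^d)\to(|X|,*)$ such that $\iota f$ is homotopic to the constant map $*$, and to prove the same for $f$. All homotopies below are rel $\partial I^d$.

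Choose $n$ such that $f$ takes values in $F_nX$. Let $f_k\colon I^d\to F_nY^k$ be the projection of $f$. By assumption there are strictly compatible homotopies
\[
H_k\colon I^d\times I\to|Y^k|
\]
from $*$ to $f_k$. Lift $H_k$ to a map $\widetilde H_k\colon I^d\times I\to|T|$ that equals $1$ on $(I^d\times0)\cup(\partial I^d\times I)$. Since $Y^0$ is a point, we can take $\widetilde H_0=1$. Put $u_k=\widetilde H_k(-,1)$. Both $\widetilde H_k$ and $\widetilde H_{k+1}$ lift $H_k$. Hence $\widetilde H_{k+1}^{-1}\widetilde H_k$ is a homotopy in $|S^k|$ from $1$ to $u_{k+1}^{-1}u_k$.

Let $N=N(n,d)$. By Proposition~\ref{bounded}, the map $u_k$ is homotopic through lifts of $f_k$ to a map $v_k$ into $F_NT$. We take $v_0=1$. A lift of $f_{k+1}$ is also a lift of $f_k$, so
\[
w_k=v_{k+1}^{-1}v_k\colon I^d\to F_{2N}S^k
\]
is still homotopic to $1$ in $|S^k|$. Since $S^k$ is good and $2N+1\ge d+1$, statement \eqref{conn} lets us choose this homotopy inside $F_{2N+1}S^k$.

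Let $Z^k=L^k/L$ be the fibre of $X\to Y^k$ over the base point. It is preserved by $S^k$. Put
\[
r_k=v_k^{-1}\cdot f\colon I^d\to F_{N+n}Z^k.
\]
Then $r_0=f$ and $r_{k+1}=w_k\cdot r_k$. Acting on $r_k$ by the homotopy just chosen, we get a homotopy from $r_k$ to $r_{k+1}$ inside
\[
F_mZ^k,\qquad m=3N+n+1.
\]
The number $m$ is independent of $k$. Run these homotopies one after another, the $k$th on the interval $[1-2^{-k},1-2^{-k-1}]$, and use the constant map $*$ at time $1$.

It remains to check continuity at time $1$. Let $O$ be an open neighbourhood of $*$ in $|X|$. Its preimage in $X_m\times\Delta^m$ contains $\{*\}\times\Delta^m$. It therefore contains $V\times\Delta^m$ for some neighbourhood $V$ of $*$ in $X_m$. Since $X_m=\varprojlim_kY^k_m$, we have $Z^k_m\subset V$ for all large $k$. So $F_mZ^k\subset O$ for all large $k$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tower}]
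By Lemma~\ref{composite}, the map $\iota$ is surjective on path components, and on homotopy groups based at points in the image of $\varepsilon_X$. By Lemma~\ref{injective} it is bijective on these. Applying Lemma~\ref{composite} again shows that $\varepsilon_X$ is a weak equivalence.
\end{proof}

\subsection{Construction of the towers}

Let $O=\varprojlim_jO/N_j$ be a Polish pro-Lie group, where the $N_j$ are decreasing and the $O/N_j$ are Lie groups. Every neighbourhood of $1$ contains some $N_j$. One-parameter subgroups of $O/N_j$ lift to $O$ \cite[Lemma 4.19]{HM}. Using canonical coordinates of the second kind, we see that $O\to O/N_j$ has local sections. It follows that \emph{if $O$ is open in a Polish group $\Gamma$, then every closed subgroup of $O$ that contains some $N_j$ is of manifold type in $\Gamma$.}

By the Gleason--Yamabe theorem \cite{MZ}, every second countable locally compact group has an open pro-Lie subgroup. Those that are compact or abelian are themselves pro-Lie.

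\begin{proof}[Proof of Theorem~\ref{main}]
(1) Write $G=X$. For each $m$, choose an open pro-Lie subgroup $O_m=\varprojlim_jO_m/N_{m,j}$ of $G_m$. Put $K^0=G$, and for $k\ge1$ put
\[
K^k_n=\bigcap_{m\le k}\ \bigcap_{\theta\colon[m]\to[n]}(\theta^*)^{-1}(N_{m,k}).
\]
These form a decreasing sequence of closed simplicial subgroups, and $K^k_n\subset N_{n,k}$ when $k\ge\max(n,1)$.

The intersection defining $K^k_n$ is finite. So $K^k_n$ is the kernel of a homomorphism from an open subgroup of $G_n$ to a Lie group. Since Lie groups have no small subgroups, $K^k_n$ contains $N_{n,j}$ for large $j$. The space $G_n/K^k_n$ is covered by countably many translates of its open subset $O_n/(O_n\cap K^k_n)$. Hence $K^k_n$ is of manifold type. The sequences $(K^k_n)_k$ and $(N_{n,j})_j$ are mutually cofinal, so
\[
\varprojlim_kG_n/K^k_n=\varprojlim_jG_n/N_{n,j}=G_n.
\]
The last equality can be checked on each coset of $O_n$. Now apply Theorem~\ref{tower} with $L^k=K^k$.

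(2) Take $O_m=G_m$ in the construction above. Then $K^k$ is normal and $G/K^k$ is a simplicial Lie group. Let $L^k$ be the levelwise closure of $K^kL$. This is a simplicial subgroup of manifold type. We check the remaining hypotheses of Theorem~\ref{tower} in a fixed degree, which we omit from the notation.

Let $V$ be an open neighbourhood of $1$. For large $k$ we have $K^k\subset V$, and therefore $L^k\subset VK^kL\subset V^2L$. This shows that $\bigcap_kL^k=L$. It also shows that the preimage in $G/L$ of the open set $VL^k/L^k$ lies in $V^3L/L$. By homogeneity, $G/L\to\varprojlim_kG/L^k$ is an embedding.

To see that it is onto, let $(x_k)$ be a point of the limit. Fix a complete metric on each $G/K^j$. We choose representatives $g_k\in G$ of $x_k$ inductively. Given $g_k$, the coset $x_{k+1}$ is represented by $g_ka$ for some $a\in L^k$. We can write $a=v\kappa\ell$, with $\kappa\in K^k$, $\ell\in L$, and $v$ as close to $1$ as we wish. Put $g_{k+1}=g_kv\kappa$. We take $v$ so close to $1$ that the images of $g_k$ and $g_{k+1}$ in $G/K^j$ are within $2^{-k}$ for all $j\le k$. Then $g_k$ converges in $G=\varprojlim_jG/K^j$, and its limit represents every $x_k$.
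\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(1) The functor $D$ takes levelwise weak equivalences to weak equivalences. If $G$ is levelwise totally disconnected, then $D(G)=G^\delta$.

(2) Let $X$ be the diagonal of the levelwise nerve of $G$. Then $X_n=G_n^{n+1}/G_n$, with $G_n$ embedded diagonally. The groups $G_n^{n+1}$ form a simplicial Polish pro-Lie group, so Theorem~\ref{main}(2) applies to $X$. We have $|X|=B|G|$ and $|D(X)|=B|D(G)|$, and under these identifications $\varepsilon_X=B\varepsilon_G$. Thus both the homomorphism $\varepsilon_G$ and the map $B\varepsilon_G$ are weak equivalences. The claim follows by naturality from the classical statement for the simplicial discrete group $D(G)$.

(3) The group $A[K]$ is levelwise locally compact and second countable, and $D(A[K])=\Sing A\otimes\widetilde{\Z}[K]$. Apply Theorem~\ref{main}(1), the Dold--Kan correspondence and the Eilenberg--Zilber theorem. The formula follows because every chain complex of abelian groups is quasi-isomorphic to its homology.
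\end{proof}

\section{Two examples}\label{examples}

The first example shows that completeness and separability are not enough for Theorem~\ref{main}.

\begin{proposition}\label{polish}
There is a simplicial Polish abelian group $X$ for which $\pi_1\|X\|\to\pi_1|X|$ is not surjective.
\end{proposition}

\begin{proof}
Let $A$ be the closed subgroup of $\ell^2$ consisting of the sequences $x$ with $x_n\in\frac1n\Z$ for all $n$. Let $X$ be the nerve of $A$, so that $|X|=BA$. Since $A$ is totally disconnected, $\pi_1\|X\|=A$. The coordinate maps $A\to\frac1n\Z$ induce a homomorphism
\[
\pi_1BA\to\prod_n\tfrac1n\Z,
\]
whose composite with $A\to\pi_1BA$ is the inclusion.

Let $e_n$ be the standard basis of $\ell^2$. Let $a_1,a_2,\dots$ be the sequence that lists $e_n/n$ exactly $n$ times, for $n=1,2,\dots$ in turn. Then $a_i\to0$. So the edges of $BA$ labelled by the $a_i$ converge uniformly to the base point, and their infinite concatenation is a loop. Its class maps to $(1,1,1,\dots)$, which is not in $A$.
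\end{proof}

The second example shows that Proposition~\ref{bounded} does not extend from manifold quotients to compact ones.

\begin{proposition}\label{notfibration}
There is a surjective homomorphism of simplicial compact metrizable abelian groups whose realization is not a Serre fibration.
\end{proposition}

\begin{proof}
Let $\Gamma=(S^1)^{\mathbb N}$. Let $E$ be the simplicial group with $E_n=\Gamma^{n+1}$, whose faces and degeneracies omit and repeat entries. Squaring is a surjective endomorphism of $E$. Its realization is surjective, so it suffices to give a map from a square to $|E|$ that does not lift.

Let $Z\subset I^2$ be the Sierpi\'nski carpet, and let $Q_1,Q_2,\dots$ be the closures of its holes. Let $h_i(x)\in S^1$ be the direction from the centre of $Q_i$ to $x$. Then $h=(h_i)$ is a map to $\Gamma$, defined away from all the centres. Let $h^{(i)}$ be obtained from $h$ by replacing its $i$th coordinate by $1$; it is defined on all of $Q_i$. Choose $\rho_i\colon Q_i\to[0,1]$ equal to $1$ on the boundary and to $0$ near the centre.

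Define $f\colon I^2\to F_1E$ as follows. For $x\in Z$, let $f(x)$ be the vertex $h(x)$. For $x\in Q_i$, let $f(x)$ be the point with parameter $\rho_i(x)$ on the edge from $h^{(i)}(x)$ to $h(x)$; near the centre this means the vertex $h^{(i)}(x)$. If points of distinct holes converge to $z\in Z$, then both ends of the corresponding edges converge to $h(z)$. So $f$ is continuous.

Suppose that $u\colon I^2\to|E|$ lifts $f$ through squaring. Let $m$ be least such that $u(Z)\subset F_mE$. On a nonempty relatively open subset $V$ of $Z$, the map $u$ avoids $F_{m-1}E$. There we can write $u=[(g_0,\dots,g_m),t]$, with the $g_j$ continuous and $t$ in the interior of $\Delta^m$. Since $f$ takes vertex values on $Z$, we get $g_0^2=h$ on $V$. But $V$ contains the boundary of some hole $Q_i$. On this circle $h_i$ has degree one, and so has no continuous square root. This is a contradiction.
\end{proof}

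\end{document}
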